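\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ahat}{\widehat{\mathcal{A}}}
\newcommand{\What}{\widehat{\mathcal{W}}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\wick}{\mathbin{\star_{\scriptscriptstyle\mathrm{Wick}}}}

\title{The Fréchet star product algebra of the Poincaré disk\\
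from two Cauchy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Beiser and Waldmann completed the star product algebra of the
  Poincaré disk $\DD$ to a strongly nuclear Fréchet algebra of
  real-analytic functions, characterized by sub-factorial growth of
  their coefficients. We give a short proof of this theorem for every
  dimension and every allowed complex value of $\hbar$. The
  coefficients of a function and the product of two basis functions
  are both Taylor coefficients of elementary expressions. One
  application of Cauchy's inequality to each yields the continuity of
  the product and the realization of the completion by functions.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

A star product in the sense of \cite{BFFLS} is a formal power series
in $\hbar$. One way to give $\hbar$ a numerical value is to begin with
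a small class of functions whose products are finite sums, and to
complete this class in a topology for which the multiplication is
continuous. For the Poincaré disk $\DD$, the unit ball of $\CC^n$,
such a class is known from the work of Cahen, Gutt and Rawnsley
\cite{CGR} and from the phase space reduction of Bordemann, Brischle,
Emmrich and Waldmann \cite{BBEWa,BBEWb}.

Beiser and Waldmann \cite{BW} carried out the completion. Their main
result, \cite[Thm.~4.21]{BW}, describes it as a Fréchet algebra of
real-analytic functions and as a Köthe space with an explicit absolute
basis. The proof starts from the structure constants of an algebra on
a cone in $\CC^{n+1}$. It builds seminorms from them by recursion,
determines the resulting topology, divides by a closed ideal, and
estimates the change of basis caused by this quotient.

Later work has concentrated on a coarser topology with a larger
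completion. Kraus, Roth, Schötz and Waldmann \cite{KRSW} carry
continuity estimates for the flat Wick product through the reduction,
and identify the completion with the holomorphic functions on a
doubled disk. Schmitt and Schötz \cite{SS} treat all signatures, using
explicit structure constants of the reduced product, and Schmitt
\cite{Schmitt} treats semisimple coadjoint orbits by Lie theoretic
methods. For $n=1$, Heins, Moucha, Roth and Sugawa \cite{HMRS} expand
the product in Peschl--Minda derivatives and prove Cauchy estimates
for these.

In this note the theorem of \cite{BW} is obtained from two identities
on the disk itself. The first expresses each basis coefficient of a
function as a Taylor coefficient at the origin. The second says that a
generating function of the basis, which is a binomial series depending
on a matrix, multiplies by the group law of $\mathrm{GL}_{n+1}(\CC)$.
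Cauchy's inequality turns both into estimates. These lose a factor
exponential in the degree, which sub-factorial growth does not detect.

The first identity gives at once the linear independence of the basis,
the bound for the change of basis, and the fact that the completion
consists of functions. The second replaces the computation and
summation of structure constants. Thus the Fréchet algebra is
constructed without a topology on the unreduced algebra, without
invariant differential operators, and without the geometry of the
doubled disk. The unreduced algebra is given a topology only
afterwards, to verify that the result is the quotient defined in
\cite{BW}.

Both identities have predecessors. A Cauchy integral formula for the
coefficients is due to \cite{KRSW}, and Lemma~\ref{lemma:Coefficients}
should be regarded as that formula in the standard chart. The Wick
product of two Gaussians is classical. Its radial case is used in
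\cite[Sect.~3]{BBEWa}, and for $\mathbb{CP}^n$ the homogeneous
components of our second identity appear in \cite[Cor.~2]{BBEWb}. The
generating function is a star exponential in the sense of
\cite{BFFLS}, written in matrix coordinates. What we contribute is the
observation that this identity, left unexpanded, already contains the
continuity estimate, and the short proof that results.

Section~\ref{sec:StarProduct} sets up the star product.
Section~\ref{sec:Algebra} contains the two estimates and the main
statement, Theorem~\ref{theorem:Main}. In Section~\ref{sec:Comparison}
we recall the recursive seminorms of \cite{BW} and show in
Theorem~\ref{theorem:Comparison} that they lead to the same algebra.
The two theorems together give \cite[Thm.~4.21]{BW} in full; from
\cite{BW} we take definitions only. The further properties studied in
\cite[Sect.~5]{BW} are not part of that theorem and are not discussed
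here. Appendix~\ref{sec:Koethe} proves the few facts on sequence
spaces that are needed.

\section{The star product on the Poincaré disk}
\label{sec:StarProduct}

Throughout, $n \ge 1$ and $\hbar \in \CC\setminus\{0\}$ are fixed, and
$\nu = \frac{1}{2\hbar}$. We assume that $\hbar$ is \emph{allowed},
i.e.\ that none of the Pochhammer symbols
$(\nu)_k = \nu(\nu+1)\cdots(\nu+k-1)$ vanishes.

\subsection{Reduction of the Wick product}

On $\CC^{n+1}$ let $y = |z^0|^2 - |z^1|^2 - \cdots - |z^n|^2$. The
coordinates $v^i = z^i/z^0$ identify the set of complex lines through
the cone $C^+_{n+1} = \{y>0\}$ with $\DD$.

An \emph{index} of degree $k$ is a pair $\alpha = (I,J)$ of
multiindices in $\NN_0^{n+1}$ with $|I| = |J| = k$. We write
$|\alpha| = k$, $\alpha! = I!\,J!$ and $\se_\alpha = z^I\bar z^J$. Let
$\cW^k$ be the span of the $\se_\alpha$ of degree $k$. The space
$\cW = \bigoplus_k \cW^k$ of $\mathrm{U}(1)$-invariant polynomials is
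a unital associative algebra under the Wick product
\begin{equation}
  \label{eq:Wick}
  F \wick G
  = \sum_{N \in \NN_0^{n+1}} \frac{(-1)^{N_0}}{\nu^{|N|}N!}\,
  \partial_z^N F \; \partial_{\bar z}^N G,
\end{equation}
and $\cW^k \wick \cW^l \subseteq \bigoplus_{j \le k+l}\cW^j$. The
equivalence transformation $S$ of \cite{BBEWa} and the reduction map
$\Psi$ are the linear maps given on $F \in \cW^k$ by
\begin{equation}
  \label{eq:Psi}
  SF = \frac{(\nu y)_k}{\nu^k}\,\frac{F}{y^k}
  \qquad\text{and}\qquad
  \Psi F = \frac{(\nu)_k}{\nu^k}\,\frac{F}{y^k}.
\end{equation}
Here $SF$ is a function on $C^+_{n+1}$, and $\Psi F$ is the function
on $\DD$ obtained by restricting $SF$ to $y=1$. Put $\cA = \Psi(\cW)$
and $\cA^{(k)} = \Psi(\cW^k) = y^{-k}\cW^k$. These subspaces increase
with $k$, since $y\cW^k \subseteq \cW^{k+1}$. So they form the image
of the filtration of $\cW$ by degree.

\begin{lemma}
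  \label{lemma:Kernel}
  The element $y$ is central in $\cW$, and
  $\ker\Psi = (y-1)\wick\cW$.
\end{lemma}
\begin{proof}
  For $F \in \cW^k$, Euler's identity gives
  \[
    (y-1)\wick F = F \wick (y-1) = yF - \frac{\nu+k}{\nu}F,
  \]
  and $\Psi$ annihilates the right hand side. Conversely, as
  $\nu+k \ne 0$, the formula shows that $F$ is congruent modulo
  $(y-1)\wick\cW$ to an element of $\cW^{k+1}$. Hence every element of
  $\cW$ is congruent to an element of a single $\cW^l$, and on $\cW^l$
  the map $\Psi$ is injective.
\end{proof}

The star product of the disk is therefore well defined by
$\Psi F \star \Psi G = \Psi(F \wick G)$. It is associative, has the
unit $1$, and satisfies
\begin{equation}
  \label{eq:Filtration}
  \cA^{(k)} \star \cA^{(l)} \subseteq \cA^{(k+l)}.
\end{equation}
The algebra $(\cA,\star)$ is called $\cA_\hbar(\DD)$ in \cite{BW}.

\subsection{The basis functions}

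An index $\alpha = (I,J)$ of degree $k$ has the form $I = (k-|P|,P)$,
$J = (k-|Q|,Q)$ with $P,Q \in \NN_0^n$. In the normalization of
\cite{BW} we set
\begin{equation}
  \label{eq:Basis}
  \sF_\alpha = \frac{\nu^k}{\alpha!}\,\se_\alpha
  \qquad\text{and}\qquad
  \sff_\alpha = \Psi\sF_\alpha
  = \frac{(\nu)_k}{\alpha!}\,\frac{v^P\bar v^Q}{(1-|v|^2)^k}.
\end{equation}
Call $\alpha$ \emph{reduced} if $\min(I_0,J_0) = 0$, that is, if
$k = \max(|P|,|Q|)$. The set $\cR$ of reduced indices is thus
parametrized by the pairs $(P,Q)$, and the $\sff_\rho$ with
$\rho \in \cR$ are the functions $\sff_{P,Q}$ of \cite{BW}. Those with
$|\rho| \le k$ span $\cA^{(k)}$, because the substitution
$z^0\bar z^0 = y + \sum_{i \ge 1} z^i\bar z^i$ in
$\se_\alpha/y^{|\alpha|}$ lowers $\min(I_0,J_0)$ without raising the
degree.

Replacing $\bar v$ by an independent variable $u$, and $|v|^2$ by
$v\cdot u = \sum_i v^iu^i$, extends each $a \in \cA$ to a holomorphic
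function $a(v,u)$ on $\DD\times\DD$. The extension is unique, since
the values at $u = \bar v$ determine the Taylor series at the origin.
We write $\|a\|_K$ for the maximum of $|a(v,u)|$ on a compact set
$K \subseteq \DD\times\DD$.

From now on $C \ge 1$ is a constant that may grow from one occurrence
to the next. It may depend on $n$, on $\hbar$ and on other data
declared fixed, but never on indices, degrees or algebra elements. For
$I \in \NN_0^{n+1}$ with $|I| = k$ one has
\begin{equation}
  \label{eq:Factorials}
  C^{-k}k! \le |(\nu)_k| \le C^k k!, \qquad
  C^{-k}k! \le I! \le k!, \qquad
  k!\,l! \le (k+l)! \le 2^{k+l}k!\,l!.
\end{equation}
The first pair holds because the positive numbers $|\nu+j|/(j+1)$ tend
to $1$; its upper bound holds for any fixed complex number in place of
$\nu$. The others follow from the multinomial theorem. In particular,
for fixed $K$,
\begin{equation}
  \label{eq:SizeOfBasis}
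  \|\sff_\alpha\|_K \le \frac{C^{|\alpha|}}{|\alpha|!}.
\end{equation}
Finally, there are at most $(k+1)^{2n+1} \le C^k$ indices of degree at
most $k$. Consequently
\begin{equation}
  \label{eq:Summable}
  \sum_\alpha \frac{R^{|\alpha|}}{(|\alpha|!)^{\epsilon}} < \infty
  \qquad\text{for all } R, \epsilon > 0.
\end{equation}

\section{The Fréchet algebra on the disk}
\label{sec:Algebra}

Both estimates of this section refer to the torus
\[
  T = \Big\{(v,u) \;\Big|\; |v^i| = |u^i| = \tfrac{1}{2n}
  \text{ for } i = 1,\ldots,n\Big\} \subseteq \DD\times\DD,
\]
on which $|v\cdot u| \le \frac14$. The coefficient of a monomial $x^N$
in a power series $f$ is denoted by $[x^N]f$.

\subsection{The coefficients of a function}

\begin{lemma}
  \label{lemma:Coefficients}
  Let $a = \sum_{\rho\in\cR} a_\rho\sff_\rho$ converge locally
  uniformly on $\DD\times\DD$. If $\rho \in \cR$ corresponds to
  $(P,Q)$ and has degree $k$, then
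  \begin{equation}
    \label{eq:Coefficients}
    a_\rho = \frac{\rho!}{(\nu)_k}\,
    [v^Pu^Q]\,\Big((1-v\cdot u)^{k-1}a(v,u)\Big)
    \qquad\text{and}\qquad
    |a_\rho| \le C^{k+1}\,k!\,\|a\|_T.
  \end{equation}
\end{lemma}
\begin{proof}
  Taylor coefficients are continuous under locally uniform limits, so
  it suffices to check the formula for $a = \sff_{\rho'}$. Let
  $\rho' \in \cR$ correspond to $(P',Q')$ and have degree $k'$. The
  number
  \[
    [v^Pu^Q]\; v^{P'}u^{Q'}(1-v\cdot u)^{k-k'-1}
  \]
  vanishes unless $(P,Q) = (P'+N,Q'+N)$ for some $N \in \NN_0^n$. In
  that case $k-k' = |N|$, as both indices are reduced, and the number
  equals $[v^Nu^N](1-v\cdot u)^{|N|-1}$. This is $1$ for $N=0$. For
  $N \ne 0$ it is $0$, since the polynomial has degree $|N|-1$ in $v$.
  The formula follows. The estimate is Cauchy's inequality on $T$,
  together with $\rho!/|(\nu)_k| \le C^kk!$ from
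  \eqref{eq:Factorials}.
\end{proof}

In particular the $\sff_\rho$ are linearly independent, and hence a
basis of $\cA$. For $0<\epsilon<1$ we define the norms
\begin{equation}
  \label{eq:Norms}
  p_\epsilon(a) = \sum_{\rho\in\cR}\frac{|a_\rho|}{(|\rho|!)^\epsilon}.
\end{equation}
Summing \eqref{eq:Coefficients} over the reduced indices of degree at
most $k$ gives
\begin{equation}
  \label{eq:FirstEstimate}
  p_\epsilon(a) \le C^{k+1}(k!)^{1-\epsilon}\,\|a\|_T
  \qquad\text{for } a \in \cA^{(k)}.
\end{equation}

\subsection{A generating function for the product}

For $(n+1)\times(n+1)$ matrices $A$ and $B$ put
\[
  q_A = \sum_{i,j=0}^n \bar z^iA_{ij}z^j
  \qquad\text{and}\qquad
  A\diamond B = A+B+A\sg B,
\]
where $\sg = \operatorname{diag}(-1,1,\ldots,1)$. The operation
$\diamond$ is matrix multiplication in coordinates centered at the
identity: $1+\sg(A\diamond B) = (1+\sg A)(1+\sg B)$.

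\begin{lemma}
  \label{lemma:GroupLaw}
  As formal power series in the entries of $A$ and $B$,
  \begin{equation}
    \label{eq:Gaussians}
    \E^{\nu q_A}\wick\E^{\nu q_B} = \E^{\nu q_{A\diamond B}}
  \end{equation}
  and
  \begin{equation}
    \label{eq:GroupLaw}
    \Big(1-\frac{q_A}{y}\Big)^{-\nu}\star
    \Big(1-\frac{q_B}{y}\Big)^{-\nu}
    = \Big(1-\frac{q_{A\diamond B}}{y}\Big)^{-\nu}.
  \end{equation}
\end{lemma}
\begin{proof}
  The operator $\partial_z^N$ multiplies $\E^{\nu q_A}$ by
  $(\nu A^{\mathsf T}\bar z)^N$, and $\partial_{\bar z}^N$ multiplies
  $\E^{\nu q_B}$ by $(\nu Bz)^N$. So the sum \eqref{eq:Wick} equals
  $\E^{\nu q_A}\E^{\nu q_B}\E^{\nu q_{A\sg B}}$, which is
  \eqref{eq:Gaussians}. Now apply $\Psi$ to each coefficient and use
  the binomial series
  \[
    \Psi\,\E^{\nu q_A}
    = \sum_{k=0}^\infty\frac{(\nu)_k}{k!}\Big(\frac{q_A}{y}\Big)^k
    = \Big(1-\frac{q_A}{y}\Big)^{-\nu}. \qedhere
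  \]
\end{proof}

Every $\sF_\alpha$ can be read off from $\E^{\nu q_A}$. Indeed, let
$\alpha = (I,J)$ have degree $k$, and pair the $k$ factors of $z^I$
with the $k$ factors of $\bar z^J$ in any way. This writes
$\se_\alpha = \prod_{i,j}(\bar z^iz^j)^{M_{ij}}$ with a matrix
$M = M(\alpha)$ of nonnegative integers. Its column sums are the
entries of $I$, so $M! = \prod_{i,j}M_{ij}! \le I!$. Therefore
\begin{equation}
  \label{eq:Extract}
  \sF_\alpha = \mu_\alpha\,[A^{M(\alpha)}]\,\E^{\nu q_A}
  \qquad\text{with}\qquad
  \mu_\alpha = \frac{M(\alpha)!}{\alpha!}
  \le \frac{1}{J!} \le \frac{C^k}{k!}.
\end{equation}

\begin{lemma}
  \label{lemma:Product}
  For all indices $\alpha$ and $\beta$, of degrees $k$ and $l$,
  \begin{equation}
    \label{eq:SecondEstimate}
    \|\sff_\alpha\star\sff_\beta\|_T \le \frac{C^{k+l+1}}{(k+l)!}.
  \end{equation}
\end{lemma}
\begin{proof}
  By \eqref{eq:Extract} and \eqref{eq:GroupLaw},
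  \[
    \sff_\alpha\star\sff_\beta
    = \mu_\alpha\mu_\beta\,[A^{M(\alpha)}B^{M(\beta)}]
    \Big(1-\frac{q_{A\diamond B}}{y}\Big)^{-\nu}.
  \]
  The functions $\bar z^iz^j/y \in \cA$ are bounded on $T$, and
  $0\diamond0 = 0$. Hence there is an $r>0$ such that
  $\|q_{A\diamond B}/y\|_T \le \frac12$ whenever all entries of $A$
  and $B$ have modulus at most $r$. For each point of $T$, the
  binomial series then converges uniformly on this polydisk and is
  bounded by $\sum_j (|\nu|)_j\,2^{-j}/j! = 2^{|\nu|}$. Cauchy's
  inequality in $(A,B)$ gives
  $\|\sff_\alpha\star\sff_\beta\|_T \le
  \mu_\alpha\mu_\beta\,2^{|\nu|}r^{-k-l}$, and the claim follows from
  \eqref{eq:Extract} and \eqref{eq:Factorials}.
\end{proof}

\subsection{The completion}

\begin{definition}
  \label{definition:Completion}
  Let $\Ahat$ be the completion of $\cA$ with respect to the norms
  $p_\epsilon$, $0<\epsilon<1$.
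\end{definition}

We will see in Theorem~\ref{theorem:Comparison} that this is the
algebra $\Ahat_\hbar(\DD)$ of \cite{BW}. Its properties are listed in
the same order as there.

\begin{theorem}[Beiser--Waldmann]
  \label{theorem:Main}
  Let $\hbar$ be allowed.
  \begin{compactenum}[\itshape i.)]
  \item The product $\star$ extends continuously to $\Ahat$ and makes
    it a unital Fréchet algebra. For each $0<\epsilon<1$ there is a
    constant $c_\epsilon$ with
    \begin{equation}
      \label{eq:Continuity}
      p_\epsilon(a\star b)
      \le c_\epsilon\,p_{\epsilon/2}(a)\,p_{\epsilon/2}(b).
    \end{equation}
  \item The subalgebra $\cA$ is dense.
  \item Evaluation at any point of $\DD$ is a continuous functional on
    $\Ahat$.
  \item These evaluations identify $\Ahat$ with a space of
    real-analytic functions on $\DD$. Each of them extends to
    $\DD\times\DD$, holomorphically in the first and
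    anti-holomorphically in the second variable. Convergence in
    $\Ahat$ implies locally uniform convergence of the extensions.
  \item The subspaces $\cA^{(k)}$ make $\cA$ a filtered algebra.
  \item The $\sff_\rho$, $\rho\in\cR$, are an unconditional Schauder
    basis of $\Ahat$.
  \item A series $\sum_{\rho\in\cR}a_\rho\sff_\rho$ defines an element
    of $\Ahat$ if and only if its coefficients grow sub-factorially,
    i.e.
    \[
      \|a\|_\epsilon
      = \sup_{\rho\in\cR}\frac{|a_\rho|}{(|\rho|!)^\epsilon} < \infty
      \qquad\text{for all } 0<\epsilon<1.
    \]
  \item The norms $\|\cdot\|_\epsilon$ also define the topology. So
    $\Ahat$ is a Köthe space of sub-factorial growth; it is strongly
    nuclear and its basis is absolute.
  \end{compactenum}
\end{theorem}
\begin{proof}
  By definition, $\Ahat$ is the sequence space $\Lambda(\cR)$ of
  Appendix~\ref{sec:Koethe}. It is thus a Fréchet space with the
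  properties \textit{ii.)} and \textit{vi.)}--\textit{viii.)}.
  Part~\textit{v.)} is \eqref{eq:Filtration}.

  Let $\alpha$ and $\beta$ be any indices, of degrees $k$ and $l$. As
  $\sff_\alpha\star\sff_\beta \in \cA^{(k+l)}$, the two estimates
  \eqref{eq:FirstEstimate} and \eqref{eq:SecondEstimate} give
  \begin{equation}
    \label{eq:Key}
    p_\epsilon(\sff_\alpha\star\sff_\beta)
    \le \frac{C^{k+l+1}}{((k+l)!)^\epsilon}
    \le \frac{c_\epsilon}{((k+l)!)^{\epsilon/2}}
    \le \frac{c_\epsilon}{(k!\,l!)^{\epsilon/2}}.
  \end{equation}
  By bilinearity, \eqref{eq:Continuity} holds on $\cA$. The product
  therefore extends to $\Ahat$, where it remains associative and
  unital. This is \textit{i.)}.

  For compact $K \subseteq \DD\times\DD$ and $a \in \Ahat$, the bound
  \eqref{eq:SizeOfBasis} gives
  $\sum_\rho|a_\rho|\,\|\sff_\rho\|_K \le c_K\,p_{1/2}(a)$ with a
  constant $c_K$. Hence $a(v,u) = \sum_\rho a_\rho\sff_\rho(v,u)$ is
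  holomorphic on $\DD\times\DD$ and depends continuously on $a$ in the
  locally uniform topology. If $a(v,\bar v) = 0$ for all $v$, then
  $a(v,u)$ vanishes identically, and all $a_\rho$ are zero by
  Lemma~\ref{lemma:Coefficients}. This proves \textit{iii.)} and
  \textit{iv.)}, the required extension being $a(v,\bar u)$.
\end{proof}

\begin{remark}
  The coarser topology of \cite{KRSW} is defined, in the present
  normalization, by the norms
  $p'_R(a) = \sum_\rho|a_\rho|R^{|\rho|}/|\rho|!$ with $R \ge 1$.
  Lemmas~\ref{lemma:Coefficients} and~\ref{lemma:Product} give
  $p'_R(\sff_\alpha\star\sff_\beta) \le C(CR)^{k+l}/(k!\,l!)$, and
  hence $p'_R(a\star b) \le C\,p'_{CR}(a)\,p'_{CR}(b)$. So the same
  two lemmas also prove that the product is continuous in that
  topology.
\end{remark}

\section{Comparison with the recursive construction}
\label{sec:Comparison}

It remains to match Definition~\ref{definition:Completion} with the
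definition in \cite{BW}, which we now recall. The map $S$ is
injective: if $F_k \in \cW^k$ is the top component of $F$, then
$t^{-2k}(SF)(tz) \to F_k(z)$ as $t \to \infty$. The algebra
$\cA_\hbar(C^+_{n+1})$ of \cite{BW} is $S\cW$, with the transported
product and the basis $S\sF_\alpha$, so we may work in $\cW$.

Write $\sF_\alpha\wick\sF_\beta =
\sum_\gamma\Gamma^\gamma_{\alpha\beta}\sF_\gamma$. For
$b = \sum_\alpha b_\alpha\sF_\alpha \in \cW$ set
$h_{0,0,\gamma}(b) = |b_\gamma|$ and, for $m \ge 0$ and
$0 \le \ell < 2^m$,
\[
  h_{m+1,2\ell,\gamma}(b)
  = \sum_{\alpha,\beta}|\Gamma^\gamma_{\alpha\beta}|\,
  h_{m,\ell,\alpha}(b)^2,
  \qquad
  h_{m+1,2\ell+1,\gamma}(b)
  = \sum_{\alpha,\beta}|\Gamma^\gamma_{\alpha\beta}|\,
  h_{m,\ell,\beta}(b)^2.
\]
The topology of \cite{BW} is given by the seminorms
\begin{equation}
  \label{eq:Recursive}
  h_{m,\ell,\gamma}(b)^{1/2^m}
  \qquad\text{and}\qquad
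  \|b\|_{m,\ell,w}
  = \Big(\sum_\gamma|S\sF_\gamma(w)|\,h_{m,\ell,\gamma}(b)\Big)^{1/2^m},
  \quad w \in C^+_{n+1}.
\end{equation}
Let $\What$ be the completion, and let $\mathcal{J}$ be the closure of
$(y-1)\wick\cW$ in it. By \cite[Def.~4.19]{BW}, the algebra on the
disk is $\Ahat_\hbar(\DD) = \What/\mathcal{J}$.

\begin{proposition}
  \label{proposition:Upstairs}
  The seminorms \eqref{eq:Recursive} define the same topology on $\cW$
  as the norms
  $\tilde p_\epsilon(b) = \sum_\alpha|b_\alpha|/(|\alpha|!)^\epsilon$,
  $0<\epsilon<1$. The Wick product is continuous in this topology.
\end{proposition}
\begin{proof}
  Let $\alpha,\beta,\gamma$ have degrees $k,l,j$. By
  \eqref{eq:Gaussians} and \eqref{eq:Extract},
  \[
    \Gamma^\gamma_{\alpha\beta}
    = \mu_\alpha\mu_\beta\,\frac{\gamma!}{j!}\,
    [A^{M(\alpha)}B^{M(\beta)}\se_\gamma]\,(q_{A\diamond B})^j.
  \]
  The monomials of $q_{A\diamond B}$ have bidegree $(1,0)$, $(0,1)$ or
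  $(1,1)$ in $(A,B)$, so this vanishes unless $k,l \le j \le k+l$. In
  that range the prefactor is at most $C^{k+l}j!/(k!\,l!) \le C^j$.
  The coefficients of the $j$-th power of a fixed polynomial are also
  at most $C^j$ in modulus. Hence
  $\sum_{\alpha,\beta}|\Gamma^\gamma_{\alpha\beta}| \le C^j$. Moreover
  $\Gamma^\gamma_{\gamma0} = \Gamma^\gamma_{0\gamma} = 1$, as
  $\sF_0 = 1$. Induction on $m$ now gives constants $C_m$ with
  \[
    |b_\gamma|^{2^m} \le h_{m,\ell,\gamma}(b)
    \le C_m^{\,j}\max_{|\alpha|\le j}|b_\alpha|^{2^m}.
    \tag{$*$}
  \]

  Fix $m$ and $w$, and let $\epsilon = 2^{-m-1}$. The right hand side
  of ($*$) is at most $C_m^{\,j}(j!)^{1/2}\,\tilde p_\epsilon(b)^{2^m}$,
  and $|S\sF_\gamma(w)| \le C^j/j!$ by \eqref{eq:Psi} and
  \eqref{eq:Factorials}. By \eqref{eq:Summable}, each seminorm in
  \eqref{eq:Recursive} is thus bounded by a multiple of
  $\tilde p_\epsilon$.

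  Conversely, at $w_0 = (\sqrt{n+1},1,\ldots,1)$ we have $y=1$ and
  $\se_\gamma \ge 1$, so $|S\sF_\gamma(w_0)| \ge C^{-j}/j!$. The left
  inequality of ($*$) yields
  $|b_\gamma| \le (C^jj!)^{1/2^m}\|b\|_{m,0,w_0}$. By
  \eqref{eq:Summable}, $\tilde p_\epsilon$ is bounded by a multiple of
  $\|\cdot\|_{m,0,w_0}$ as soon as $2^{-m}<\epsilon$.

  Finally, $k,l \le j$ gives
  $\tilde p_\epsilon(\sF_\alpha\wick\sF_\beta) \le
  (k!\,l!)^{-\epsilon/3}\sum_\gamma
  C^{|\gamma|}(|\gamma|!)^{-\epsilon/3}$, so the product is
  continuous.
\end{proof}

\begin{theorem}
  \label{theorem:Comparison}
  The map $\Psi$ extends continuously to $\What$ and induces an
  isomorphism of Fréchet algebras $\What/\mathcal{J} \to \Ahat$. It
  sends the class of $\sF_\alpha$ to $\sff_\alpha$, and evaluation at
  a point $w$ with $y(w)=1$ corresponds to evaluation at the image of
  $w$ in $\DD$. Moreover, $\mathcal{J}$ is the common kernel of these
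  evaluations.
\end{theorem}
\begin{proof}
  Taking $\beta=0$ in \eqref{eq:Key} gives
  $p_\epsilon(\Psi b) \le c_\epsilon\,\tilde p_{\epsilon/2}(b)$. So
  $\Psi$ extends to a continuous homomorphism
  $\widehat\Psi\colon\What\to\Ahat$. The linear map
  $\Phi\colon\sff_\rho\mapsto\sF_\rho$, $\rho\in\cR$, satisfies
  $\tilde p_\epsilon\circ\Phi = p_\epsilon$ and extends to a
  continuous right inverse. Hence $\What/\ker\widehat\Psi$ is
  topologically isomorphic to $\Ahat$.

  The map $\mathrm{id}-\Phi\widehat\Psi$ is a continuous projection
  onto $\ker\widehat\Psi$. By Lemma~\ref{lemma:Kernel} it maps the
  dense subspace $\cW$ onto $(y-1)\wick\cW$. Thus
  $\ker\widehat\Psi = \mathcal{J}$.

  If $y(w)=1$ and $v \in \DD$ is the image of $w$, then
  $(Sb)(w) = (\Psi b)(v)$ for $b \in \cW$, and this identity of
  continuous functionals passes to $\What$. Every $v$ arises in this
  way, so the last claim follows from Theorem~\ref{theorem:Main},
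  \textit{iv.)}.
\end{proof}

All eight statements of Theorem~\ref{theorem:Main} therefore hold for
$\Ahat_\hbar(\DD)$ as it is defined in \cite{BW}.

\appendix

\section{Sequences of sub-factorial growth}
\label{sec:Koethe}

The following facts are standard, see \cite{Jarchow} for the
terminology. For a set $\mathcal{I}$ of indices, let
$\Lambda(\mathcal{I})$ be the Köthe space of all families
$a = (a_\alpha)_{\alpha\in\mathcal{I}}$ such that
$p_\epsilon(a) = \sum_\alpha|a_\alpha|/(|\alpha|!)^\epsilon$ is finite
for every $0<\epsilon<1$. It is the intersection of a decreasing
sequence of weighted $\ell^1$-spaces, and hence a Fréchet space.

The coordinate functionals are continuous, and the unit vectors
$\mathbf{1}_\alpha$ satisfy
$\sum_\alpha p_\epsilon(a_\alpha\mathbf{1}_\alpha) = p_\epsilon(a)$.
So they form an absolute, and in particular unconditional, Schauder
basis, and $\Lambda(\mathcal{I})$ is the completion of their span. For
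$\|a\|_\epsilon = \sup_\alpha|a_\alpha|/(|\alpha|!)^\epsilon$ we have
\[
  \|a\|_\epsilon \le p_\epsilon(a)
  \le \|a\|_{\epsilon/2}\sum_\alpha(|\alpha|!)^{-\epsilon/2},
\]
where the sum is finite by \eqref{eq:Summable}. The two systems of
norms thus define the same space and the same topology.

Strong nuclearity asks that each defining norm be dominated by another
one such that the canonical map between their Banach spaces has the
form $\sum_i\lambda_i\,\varphi_i\otimes x_i$, with bounded sequences
of functionals $\varphi_i$ and vectors $x_i$ and a rapidly decreasing
sequence $(\lambda_i)$. In normalized unit vectors, the map from the
Banach space of $p_{\epsilon/2}$ to that of $p_\epsilon$ is diagonal
with entries $(|\alpha|!)^{-\epsilon/2}$. Enumerate $\mathcal{I}$ by
increasing degree. If the $i$-th index has degree $k$, then
$i \le (k+1)^{2n+1}$, so
$i^s\lambda_i \le (k+1)^{(2n+1)s}(k!)^{-\epsilon/2}$ is bounded for
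each $s>0$. Hence $\Lambda(\mathcal{I})$ is strongly nuclear.

\end{document}
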